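# Generalized Color Orderings in Every Rank: CEGM Integrands and the Double Extension Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cachazo, Early and Zhang proposed that every generalized color ordering (GCO) has a CEGM integrand. They conjectured that the double extensions of a pair of GCOs satisfy a unique linear identity, with coefficients $\pm1$. Integrands were previously available for $k=3$, $n\le 9$ and, in part, for $(4,8)$. We construct them for all $(k,n)$, with no free parameters, and settle the conjecture for this system.

The identity holds for all $k$ and $n$, but it is not always unique: for every large $n$ there is a $(3,n)$ GCO whose integrand and partial amplitudes all vanish. We also find the 420 relations that were missing at $(3,7)$, and show that double extension identities fail to generate all relations whenever $3\le k\le n-3$ and $n\ge7$.

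## 1 Introduction

The color-dressed generalized biadjoint amplitude of [1] is a double sum over $(k,n)$ generalized color orderings,
$$\mathcal M^{(k)}_n=\sum_{\Sigma,\tilde\Sigma}\mathbf c(\Sigma)\,\mathbf c(\tilde\Sigma)\,m^{(k)}_n(\Sigma,\tilde\Sigma).\tag{1.1}$$
For $k=2$, each partial amplitude is the Cachazo-He-Yuan integral of two Parke-Taylor factors [3]. The Cachazo-Early-Guevara-Mizera (CEGM) formula [4] extends this integral to the space $X(k,n)$ of $n$ generic points in $\mathbb{CP}^{k-1}$. It needs an integrand for each GCO, and Parke-Taylor factors cover only those of type 0.

In [2], Cachazo, Early and Zhang required an integrand to have the right torus weight, simple poles at the simplices of its GCO, and matching residues across simplex flips. They solved these constraints for $(3,n\le8)$, for $(3,9)$ up to four constants, and for 95% of the $(4,8)$ types up to 24 constants. They conjectured a unique *fundamental* identity for each set of double extensions [2, Conjecture 6.2] and gave an argument for $k=3$. At $(3,7)$ these identities reduced the integrands to 7890, which is 420 more than expected.

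Kuhrs and Lisitsyn [6] recently showed that $X(3,n)$ has genus zero in the sense of Brown and Dupont [5] for $n\le9$. Its chambers then have canonical forms, and for $n\le 8$ these are the integrands of [2]. They proved that the $(3,7)$ integrands span a space of dimension 7470. They also showed that the genus is positive for $n\ge10$, where the construction of [5] no longer applies. A different approach, which replaces the chambers by coarser tiles, appears in [9].

In this work we obtain four results.

1. A system of integrands obeying the constraints of [2] exists for all $(k,n)$ (Theorem 3.2).
2. The double extension identity holds for all $(k,n)$ (Theorem 4.2).
3. For $3\le k\le n-3$ and $n\ge7$, at least 420 independent relations do not follow from these identities (Theorem 5.1).
4. For all large $n$, some $(3,n)$ GCO has integrand zero (Theorem 6.1). Thus uniqueness fails, already for $k=3$.

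The conjecture presupposes a choice of integrands, which [2] does not make beyond its computed range. We use the system in result 1. At the level of amplitudes, the counterexample applies to any logarithmic integrands whose leading singularities are those of the chambers.

Section 2 fixes notation, and sections 3–6 prove the four results in order. Section 7 lists open problems. Two longer proofs are in the appendices.

## 2 Review of the CEGM Formulation and GCOs

Throughout, $2\le k\le n-2$. Let $\Delta_J$ be the maximal minors of a $k\times n$ matrix with columns $v_1,\dots,v_n$. The space $X(k,n)$ has dimension $d=(k-1)(n-k-1)$. We obtain coordinates $y$ on it by sending $k+1$ columns to the standard frame and setting the last entry of the others to 1. With $\mathcal S=\sum_J\mathfrak s_J\log\Delta_J$, the CEGM formula reads
$$m^{(k)}_n(\Sigma,\tilde\Sigma)=\sum_{d\mathcal S=0}\frac{\mathcal I(\Sigma)\,\mathcal I(\tilde\Sigma)}{\det(\partial^2\mathcal S/\partial y\,\partial y)} .\tag{2.1}$$

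A *chirotope* $\chi$ will mean the sign vector $\chi(J)=\operatorname{sgn}\Delta_J$ of a real matrix with no vanishing maximal minor. Let $\Gamma$ be the group of sign changes generated by $\rho_a:v_a\mapsto-v_a$ and by $\chi\mapsto-\chi$. GCOs correspond to $\Gamma$-orbits of chirotopes, and a simplex flip changes one sign [2, §5]. The *chamber* $C_\Sigma\subset X(k,n)$ consists of all real configurations with GCO $\Sigma$. It may be disconnected.

Signs are easier to follow on the affine cone over the Grassmannian. Put $\lambda=\Delta_{1\cdots k}$ and $v_a=\sum_{s\le k}c_{sa}v_s$ for $a>k$. The form
$$\mu=\frac{d^{kn}v}{\operatorname{vol}SL(k)}=\lambda^{n-1}\,d\lambda\wedge\bigwedge dc_{sa}\tag{2.2}$$
is regular and nonzero away from the apex. It therefore orients the set $\widehat C_\chi$ of real points with signs $\chi$. Each $g\in\Gamma$ multiplies $\mu$ by a sign $\theta(g)$, with $\theta(\rho_a)=(-1)^k$ and $\theta(-1)=(-1)^n$.

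Let $U_{k,n}$ be the part of the cone where no minor vanishes. Then $U_{k,n}\cong X(k,n)\times(\mathbb C^*)^n$, and $\widehat C_\chi$ is the product of $C_\Sigma$ with an orthant.

## 3 CEGM Integrands for All $(k,n)$

### 3.1 Forms from Cycles

Let $V$ be a smooth complex variety of dimension $m$, with a simple normal crossing compactification. A *corner* is a point where $m$ boundary components $t_1=0,\dots,t_m=0$ meet. Its *torus* is $\{|t_s|=r_s\}$, for small radii $r_s$. A *cycle* on $V$ means a Borel-Moore $m$-cycle, for example an oriented real $m$-dimensional submanifold that is closed in $V$.

Brown and Dupont attach a logarithmic form to each cycle in genus zero. They note that positive genus requires a choice of splitting [5]. We use Deligne's splitting, so the next lemma is a formal consequence of standard Hodge theory.

**Lemma 3.1.** *There is a linear map $\Omega$ from homology classes of cycles to logarithmic $m$-forms on $V$ with the following properties.*

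*(a) It commutes with isomorphisms, products, and restriction to dense Zariski open sets. On $\mathbb C^*$, $\Omega(\mathbb R_{>0})=dx/x$.*

*(b) The residue of $\Omega(\sigma)$ along a divisor of a smooth partial compactification is $\pm\Omega$ of the part of $\partial\sigma$ in that divisor. In particular, an iterated residue vanishes if it ends at a point outside the closure of $\sigma$.*

*(c) The residue of $\Omega(\sigma)$ at a corner is, up to a sign convention, the intersection number of $\sigma$ with its torus. If all these numbers vanish, then $\Omega(\sigma)=0$.*

*Proof.* Let $\mathsf F$ and $\mathsf W$ be the Hodge and weight filtrations on $H=H^m(V,\mathbb C)$. We use three facts [7], [8, Ch. 3–4], [5, §§1–2].

- $\mathsf F^mH$ is the space of logarithmic $m$-forms.
- $\mathsf W_{2m-1}H$ is the annihilator of the corner tori.
- Deligne's bigrading gives $H=\mathsf I^{m,m}\oplus\mathsf W_{2m-1}H$ with $\mathsf I^{m,m}\subset\mathsf F^mH$. The bigrading is compatible with tensor products and with all morphisms of mixed Hodge structures.

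Define $\Omega(\sigma)$ as $\pm(2\pi i)^m$ times the $\mathsf I^{m,m}$ component of the Poincaré dual of $\sigma$. The sign depends only on $m$ and is fixed by $\Omega(\mathbb R_{>0}^m)=\bigwedge dx_s/x_s$.

Property (c) follows from the second fact. Pullbacks and Künneth maps are morphisms of mixed Hodge structures, which gives (a). For (b), shrink the partial compactification so that the divisor is smooth and is the whole boundary. The residue map is then a morphism of mixed Hodge structures, up to a Tate twist, and is Poincaré dual to the boundary map. ∎

### 3.2 Constructing the System

Define $\mathcal I_\chi$ on $U_{k,n}$ by
$$\Omega(\widehat C_\chi)=\mathcal I_\chi\,\mu .\tag{3.1}$$
Call $J$ a *facet* of $\chi$ if some real matrix has $\Delta_J=0$ and all other signs as in $\chi$. Both signs of $\Delta_J$ occur near such a matrix. Hence a facet is a simplex whose flip gives another GCO.

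**Theorem 3.2.** *For all $(k,n)$, the functions $\mathcal I_\chi$ have the following properties.*

1. *$\mathcal I_\chi$ has weight $-k$ in each column, and $\mathcal I_{g\chi}=\theta(g)\,\mathcal I_\chi$ for $g\in\Gamma$.*
2. *$\mathcal I_\chi$ is a polynomial in the minors divided by the product of $\Delta_J$ over the facets of $\chi$.*
3. *If $\chi$ and $\chi'$ differ only at $J$, then $\mathcal I_\chi$ and $\mathcal I_{\chi'}$ have opposite residues at $\Delta_J=0$.*
4. *Up to sign, the system is compatible with relabeling and with the duality $k\leftrightarrow n-k$, and type 0 gives Parke-Taylor factors.*

*Proof.* The torus $(\mathbb C^*)^n$ is connected, so it acts trivially on cohomology and hence on logarithmic forms. It multiplies $\mu$ by $\prod t_a^k$, which gives the weight. Each $g\in\Gamma$ acts as an element of this torus. It maps $\widehat C_\chi$ onto $\widehat C_{g\chi}$ with orientation sign $\theta(g)$. This proves 1.

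Let $U^J\supset U_{k,n}$ be the smooth variety on which only $\Delta_J$ is allowed to vanish. If $J$ is not a facet, then $\widehat C_\chi$ is closed in $U^J$. By Lemma 3.1(a), $\mathcal I_\chi$ is then regular on $U^J$. The remaining poles are at most simple, because the form is logarithmic. Since the cone is normal, 2 follows.

In 3, the real points of $U^J$ with signs $\chi$ away from $J$ form a cycle oriented by $\mu$. It restricts to $\widehat C_\chi+\widehat C_{\chi'}$, so $\mathcal I_\chi+\mathcal I_{\chi'}$ is regular on $U^J$.

Relabeling and duality are real isomorphisms that preserve $\mu$ up to sign. The positive chamber is the positive orthant of a birational torus chart whose $d\log$ form is the Parke-Taylor form [11]. Thus 4 also follows from Lemma 3.1(a). ∎

We write $\mathcal I(\Sigma)=\pm\mathcal I_\chi$. By the product rule, $\mathcal I(\Sigma)\,d^dy=\pm\Omega(C_\Sigma)$. In genus zero this is the Brown-Dupont form. By [6, Remark 4.11], it therefore agrees with the integrand of [2] for $(3,n\le8)$.

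The choice of splitting does not affect amplitudes. For logarithmic forms $\omega=\mathcal I\,d^dy$, $\tilde\omega=\tilde{\mathcal I}\,d^dy$ and generic kinematics, the localization formula [10] evaluates (2.1) as
$$\pm\sum_{\text{corners }q}\frac{\operatorname{Res}_q\omega\;\operatorname{Res}_q\tilde\omega}{\prod_{E\ni q}\operatorname{Res}_E\,d\mathcal S},\tag{3.2}$$
where $E$ runs over boundary components. Call a system *admissible* if its forms are logarithmic and have the corner residues in Lemma 3.1(c). By (3.2), all admissible systems give the same partial amplitudes.

### 3.3 Examples

Three undetermined constants are displayed in the text of [2]. We can find all three by hand.

**A flip to a non-realizable pseudo-GCO.** Such a simplex is not a facet, so it gives no pole. This selects $y_0=0$ among the options in [2, Appendix B.1].

**The $(3,9)$ ordering $\Sigma_{513}$.** The simplices listed in [2] and the torus weights force
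$$\mathcal I=\frac{\alpha\,\Delta_{157}\Delta_{235}+\beta\,\Delta_{125}\Delta_{357}}{\Delta_{123}\Delta_{129}\Delta_{145}\Delta_{167}\Delta_{256}\Delta_{278}\Delta_{346}\Delta_{357}\Delta_{358}\Delta_{489}\Delta_{579}} .$$
The ten poles other than $\Delta_{357}$ meet transversally at the two configurations
$$\begin{pmatrix}1&0&1&1&0&0&x&x&x\\0&1&-1&0&0&1&1&-x&1\\0&0&0&1&1&1&1&1&0\end{pmatrix},\qquad x^2+x=1 .$$
To see this, fix $1,2,4,6$, construct $5,3,7,8,9$ in turn, and impose $\Delta_{489}=0$ last.

The cross-ratio $\Delta_{157}\Delta_{235}/(\Delta_{125}\Delta_{357})$ equals $-x$ there, so it has opposite signs at the two points. The chamber therefore stays away from one of them, and Lemma 3.1(b) gives $\beta=x\alpha$ for that root. The constant of [2] is thus
$$y=\tfrac12\big(-1\pm\sqrt5\big),$$
where the sign is that of the cross-ratio on the chamber.

**The $(4,8)$ ordering $\Sigma_{395}$.** Here
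$$\mathcal I=\frac{\alpha\,\Delta_{2456}\Delta_{5678}+z\,\Delta_{2568}\Delta_{4567}}{\Delta_{1234}\Delta_{1267}\Delta_{1456}\Delta_{2468}\Delta_{1378}\Delta_{2578}\Delta_{3567}\;\Delta_{3458}\Delta_{2568}\Delta_{4567}} .$$
Take $v_1,v_2,v_6,v_4$ as the standard basis. The first seven poles meet transversally in the surface with homogeneous coordinates $(x_1:x_2:x_3)$ given by
$$v_8=(0,\,x_1{+}x_2,\,x_2,\,1),\quad v_5=(x_3,\,0,\,x_2{+}x_3,\,1),\quad v_3=(x_1{+}x_3,\,x_1,\,0,\,1),\quad v_7=(1,1,1,0).$$
Let $e_1,e_2$ be the elementary symmetric polynomials in the $x_s$. Up to signs, $\Delta_{3458}=e_1e_2$, $\Delta_{5678}=e_1$ and $\Delta_{2568}=\Delta_{4567}=x_3$. The iterated residue at a point with $e_1=e_2=0$ is therefore a nonzero multiple of $z$. Such a point is not real, so $z=0$.

## 4 Decoupling Identities for All $k$

### 4.1 Identities from Walls

For $k=3$, the identities of [2] let one point move between two fixed lines, called walls. The analogue with $k-1$ walls is asserted without proof in [2, §4.5]. The following statement includes it.

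**Proposition 4.1.** *Fix a label $i$ and a collection $\mathcal B$ of $k$-sets containing $i$. Suppose that the minors $\Delta_J$, $J\in\mathcal B$, have rank less than $k$ as linear forms in $v_i$, for all values of the other columns. Prescribe the signs of these minors and of all minors that omit $i$. Then $\sum\mathcal I_\chi=0$, where the sum is over the chirotopes with the prescribed signs.*

*Proof.* Expand $v_i$ in $k$ other columns. This makes $U_{k,n}$ an open subset of $U_{k,n-1}\times\mathbb C^k$. After a linear change of the fiber coordinates over the field $\mathbb R(U_{k,n-1})$, the minors in $\mathcal B$ do not depend on the last coordinate $z$.

Let $V$ be the space of the remaining coordinates, with the zeros of these minors and the singularities of the change removed. On $V\times\mathbb C$ we have $\mu=\mu'\wedge dz$, with $\mu'$ independent of $z$. The prescribed signs therefore cut out a product cycle $\sigma\times\mathbb R$. Up to sign it is the boundary of $\sigma\times\{\operatorname{Im}z\ge0\}$, so its form is zero.

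On a common dense open subset of $V\times\mathbb C$ and $U_{k,n}$, this cycle equals $\sum\widehat C_\chi$. Lemma 3.1(a) completes the proof. ∎

The hypothesis holds whenever $|\mathcal B|<k$. By duality, we also get an identity by prescribing the signs of all minors that contain a label $j$ and of fewer than $n-k$ minors that omit it.

### 4.2 Double Extensions

Fix $i\ne j$. A set of *double extensions* consists of all GCOs with a given $k$-preserving projection in $i$ and a given $k$-decreasing projection in $j$ [2, §6]. In terms of chirotopes, these projections keep the minors that omit $i$ and the minors that contain $j$, respectively.

Say that two chirotopes are in the same *$(i,j)$-class* if they differ only on sets that contain $i$ and omit $j$.

**Theorem 4.2.** *Each nonempty set of double extensions is in bijection with an $(i,j)$-class $\mathcal K$, and*
$$\sum_{\chi\in\mathcal K}\mathcal I_\chi=0 .\tag{4.1}$$
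*Hence its integrands satisfy a linear identity with all coefficients $\pm1$.*

*Proof.* The minors containing both $i$ and $j$ vanish at $v_i=v_j$. Proposition 4.1 applies to them and gives (4.1).

An element of $\Gamma$ multiplies $\chi(J)$ by $\epsilon_0\prod_{a\in J}\epsilon_a$. Suppose it acts trivially on all sets omitting $i$. Comparing sets that differ in one label shows that all $\epsilon_a$ with $a\ne i$ are equal. The element is therefore $1$ or $\rho_i$. The same holds for type $(k-1,n-1)$.

Let $\chi$ and $\tilde\chi$ represent two double extensions. Use $\Gamma$ to make them agree on the sets omitting $i$. By the observation for $(k-1,n-1)$, their signs on the sets containing $j$ then differ at most by $\rho_i$. So every double extension has a representative in the class of $\chi$. The representative is unique, by the observation for $(k,n)$, because $\rho_i$ changes the class. Conversely, every member of the class represents a double extension. ∎

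## 5 Relations Beyond the Fundamental Identities

The identities (4.1) generate all relations at $(3,6)$ [2, §7.2]. We show that this is the only such case with $3\le k\le n-3$.

**Theorem 5.1.** *Let $3\le k\le n-3$ and $n\ge7$. The $(k,n)$ integrands satisfy 420 linear relations that are independent modulo the fundamental identities.*

Call a function $\phi$ on chirotopes a *test function* if $\phi(g\chi)=\theta(g)\phi(\chi)$ and $\phi$ sums to zero on every $(i,j)$-class. Pair it with a relation $\sum c_\chi\mathcal I_\chi=0$ by forming $\sum c_\chi\phi(\chi)$. This pairing vanishes on every consequence of the sign rule and of (4.1). It suffices to find 420 relations and 420 test functions with an invertible pairing matrix.

### 5.1 The 420 Relations at $(3,7)$

Let
$$\mathcal J=\{123,145,167,246,357\},\qquad \mathcal L=\mathcal J\cup\{124,125,126,137\}.$$
The family $\mathcal J$ describes two collinear triples in perspective from the point 1. It has $7\cdot10\cdot6=420$ relabelings, given by the center, the partition into triples and the matching.

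Put $w(\chi)=\prod_{J\in\mathcal L}\chi(J)$. This depends only on minors containing 1 and on two others. The dual form of Proposition 4.1 therefore gives
$$\sum_\chi w(\chi)\,\mathcal I_\chi=0 .\tag{5.1}$$
Each label occurs an odd number of times in $\mathcal L$, and $|\mathcal L|=9$. Hence $w(g\chi)=\theta(g)w(\chi)$.

For the test function, take $v_a=(1,t_a,t_a^3)$ with $t=(0,2,-2,3,-3,-5,5)$. Each $\Delta_{abc}$ is a Vandermonde factor times $t_a+t_b+t_c$, so exactly the minors in $\mathcal J$ vanish. The five sums are linearly independent. Perturbing $t$ thus gives a set $Q$ of 32 chirotopes that take all sign patterns on $\mathcal J$ and agree elsewhere. Define
$$\phi_0(\chi)=\begin{cases}\prod_{J\in\mathcal J}\chi(J),&\chi\in Q,\\0,&\chi\notin Q,\end{cases}\qquad\phi(\chi)=\sum_{g\in\Gamma}\theta(g)\,\phi_0(g\chi).$$

For each $i\ne j$, some $J\in\mathcal J$ contains $i$ and omits $j$. Flipping this sign preserves both $Q$ and the $(i,j)$-class, and it reverses $\phi_0$. Since $\Gamma$ permutes the classes, $\phi$ is a test function.

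Now pair (5.1) with the test function of a relabeled family $\mathcal J'$. The result is $\pm32|\Gamma|$ if $\mathcal J'\subset\mathcal L$, and zero otherwise.

Suppose $\mathcal J'\subset\mathcal L$. No label lies in more than three of its triples, so it consists of $246$, $357$ and three triples through 1. These three must match $\{2,4,6\}$ with $\{3,5,7\}$. The available pairs are $23,25,45,67$, which forces $\mathcal J'=\mathcal J$.

Choosing one relabeling for each of the 420 families gives a diagonal, invertible pairing matrix. This proves Theorem 5.1 for $(3,7)$.

By the computations in [2] and [6], the fundamental identities leave at most 7890 integrands and the true dimension is 7470. *The relations (4.1) and the 420 relabelings of (5.1) therefore generate all $(3,7)$ relations.* The new ones come from decoupling in the dual $(4,7)$ space, a possibility suggested in [2, §7.2].

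### 5.2 General $(k,n)$

**Lemma 5.2.** *Relations and test functions lift from $(k,n)$ to $(k,n+1)$ in a way that preserves the pairing.*

The proof is in appendix A. Duality also preserves relations and test functions, since it exchanges $(i,j)$-classes with $(j,i)$-classes. For $k=3$, lift from $(3,7)$. For $k\ge4$, lift to $(3,k+3)$, dualize to $(k,k+3)$, and lift to $(k,n)$. This proves Theorem 5.1.

## 6 A GCO with Vanishing Integrand

**Theorem 6.1.** *There is an $n_0$ such that, for every $n\ge n_0$, some $(3,n)$ GCO $\Sigma$ has $\mathcal I(\Sigma)=0$. The same holds for $(n-3,n)$.*

A disk bounded by a smooth oval has no corners, so its form is zero. We build a chamber that is fibered by such disks.

### 6.1 Four Points and Seven Triples

Write $(x,y)$ for the vector $(x,y,1)$. Take four *movable* points
$$p_1=(1,0,0),\quad p_2=(0,1,0),\quad p_3=(1,1),\quad p_4=(-1,-1).$$
Take nine *anchors*: generic points $a_1,a_1'$ on $y=2$, generic points $a_2,a_2'$ on $x=-2$, and
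$$a_{13}=(-8,1),\quad a_{14}=(2,-1),\quad a_{23}=(1,4),\quad a_{24}=(-1,-10),\quad a_{34}=(0,0).$$
Call this configuration $(a^0,p^0)$. Seven determinants vanish there:
$$f_1=[p_1a_1a_1'],\quad f_2=[p_2a_2a_2'],\quad f_3=[p_1p_3a_{13}],\quad f_4=[p_2p_3a_{23}],$$
$$f_5=[p_1p_4a_{14}],\quad f_6=[p_2p_4a_{24}],\quad f_7=[p_3p_4a_{34}].$$
No other triple containing a movable point is collinear. The table checks this for the explicitly given points, and genericity covers the rest.

| Lines through | Parameter | The three special lines | The other lines |
|---|---|---|---|
| $p_1$ | height | $2,\ 1,\ -1$ | $4,\ -10,\ 0,\ \infty$ |
| $p_2$ | abscissa | $-2,\ 1,\ -1$ | $-8,\ 2,\ 0,\ \infty$ |
| $p_3$ | slope | $0,\ \infty,\ 1$ | $-2,\ 11/2$ |
| $p_4$ | slope | $0,\ \infty,\ 1$ | $-2/7,\ 5/2$ |

Keep the anchors fixed. The equations $f_1=\dots=f_6=0$ have independent differentials and can be solved in turn. Write $p_1=(1,2s,s)$, $p_2=(-2t,1,t)$, $p_3=(1+\xi,1+\eta)$ and $p_4=(-1+\xi',-1+\eta')$. Then
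$$\eta=\frac{s(9+\xi)}{1+8s},\quad\xi=\frac{3t(3-\eta)}{1-4t},\quad\eta'=\frac{3s(\xi'-3)}{1-2s},\quad\xi'=-\frac{t(9+\eta')}{1+10t}.$$
To second order,
$$\eta=9s-72s^2+9st,\qquad\xi=9t+36t^2-27st,$$
$$\eta'=-9s-18s^2-27st,\qquad\xi'=-9t+90t^2+9st.$$
On this surface,
$$f_7=\eta+\eta'-\xi-\xi'+\xi\eta'-\eta\xi'=-90s^2-126t^2+\text{higher order}.\tag{6.1}$$

Thus $f_7$ has a nondegenerate maximum, and $df_7+\sum_{r\le6}\lambda_r\,df_r=0$ at $p^0$. Each movable point lies on three distinct special lines. The three corresponding coefficients are therefore all zero or all nonzero. Starting from $f_7$, we find that every $\lambda_r$ is nonzero.

Apply a generic projective transformation, so that all thirteen points are finite, and rescale their last entries to 1. This multiplies the $f_r$ by nonvanishing functions. Choose the signs of the $f_r$ so that the critical point is still a maximum and all $\lambda_r>0$.

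The analytic Morse lemma with parameters now gives holomorphic coordinates $(a,u,z_+,z_-)$ near $(a^0,p^0)\in\mathbb C^{26}$ in which
$$f_r=u_r\quad(r\le6),\qquad f_7=\varepsilon(a,u)-z_+z_- .\tag{6.2}$$
Real configurations are those with $a,u$ real and $z_-=\bar z_+$. We have $\varepsilon(a^0,0)=0$. Take a small polydisk $\mathcal N$ in these coordinates, with equal radii, on whose real points $\partial\varepsilon/\partial u_r\le-\kappa<0$. A real point of $\mathcal N$ with all $f_r\ge0$ then satisfies
$$|z_+|^2+\kappa\sum_r u_r\le\varepsilon(a,0).\tag{6.3}$$
This forces $p\to p^0$ as $a\to a^0$. Points with all $f_r>0$ exist arbitrarily near $(a^0,p^0)$: first move $a_{34}$ to make $f_7>0$, then increase the $u_r$ slightly.

### 6.2 Holding the Anchors in Place

We must keep the anchors near $a^0$ using sign conditions alone. The extra points that do this must not impose new conditions on the movable points.

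**Proposition 6.2.** *After a translation of the thirteen points, the following holds for all large $n$. There are a $(3,n)$ GCO $\Sigma$ and a chamber $C_0\subset X(3,n-4)$, whose points $b$ include the anchors $a$, such that*
$$C_\Sigma=\{(b,p)\ \text{real}:\ b\in C_0,\ (a,p)\in\mathcal N,\ f_1,\dots,f_7>0\}.\tag{6.4}$$
*On $C_\Sigma$, the pair $(a,p)$ stays in a compact subset of $\mathcal N$.*

Here four points of $b$ form the standard frame. The proof is in appendix B.

### 6.3 Proof of Theorem 6.1

Let $Y$ be the open set of $(b,p)\in X(3,n-4)\times\mathbb C^8$ with $(a,p)\in\mathcal N$ and $z_+z_-f_1\cdots f_7\ne0$. Consider
$$B=\{(b,p)\in Y:\ b\in C_0,\ \ u_r>0,\ \ z_+z_-\in(0,\varepsilon(a,u)),\ \ |z_+|\ge|z_-|\}.$$
By (6.2), $B$ is closed in $Y$. By (6.4), it is swept out from $C_\Sigma\cap Y$ by the maps $(z_+,z_-)\mapsto(\tau z_+,\tau^{-1}z_-)$, $\tau\ge1$, until they leave $\mathcal N$. It is thus an oriented manifold with boundary $C_\Sigma\cap Y$. Consequently $C_\Sigma$ has intersection number zero with every compact $d$-cycle in $Y\cap X(3,n)$.

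Choose a normal crossing compactification of $X(3,n)$ on which $(a,p)$ extends to a morphism $\pi$ to $\mathbb{CP}^{26}$. Let $q$ be a corner.

If $\pi(q)\notin\mathcal N$, then small tori at $q$ miss $C_\Sigma$, by the last sentence of Proposition 6.2.

If $\pi(q)\in\mathcal N$, then $z_+z_-$ pulls back to a nonzero holomorphic germ at $q$. Take radii $r_s=r^{\omega_s}$, with positive and rationally independent $\omega_s$. For small $r$, one monomial of the germ dominates the sum of all the others on the torus. The torus then lies in $Y$.

In both cases the intersection number vanishes, so Lemma 3.1(c) gives $\mathcal I(\Sigma)=0$. Duality gives the statement for $(n-3,n)$. ∎

**Corollary 6.3.** *The uniqueness assertion of [2, Conjecture 6.2] fails for $(3,n)$ and $(n-3,n)$ when $n\ge n_0$. For every admissible system it fails at the level of partial amplitudes, since $m_n^{(k)}(\Sigma,\tilde\Sigma)=0$ for all $\tilde\Sigma$.*

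*Proof.* Every $(i,j)$-class has at least two members, obtained by replacing $v_i$ with $v_i+zv_j$ and letting $z\to\pm\infty$. In a class containing $\Sigma$, reverse the coefficient of $\Sigma$ in (4.1). This gives a second identity with coefficients $\pm1$, not proportional to the first. The last claim follows from (3.2). ∎

The irreducibility argument for $k=3$ in [2, Appendix C] relies on the expectation that every simplex flip between GCOs gives an actual pole. That expectation fails for $\Sigma$.

## 7 Discussions

Theorem 3.2 determines every integrand, but it does not give a closed formula for the numerators. We have evaluated only the three constants in section 3.3. We have also not proved that (2.1) equals a sum over generalized Feynman diagrams for general $(k,n)$.

The construction in appendix B uses many auxiliary points, and we have not estimated $n_0$. It would be interesting to know the smallest GCO with vanishing integrand, and whether such GCOs exist for every $k\ge3$.

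Finally, the fundamental identities are supplemented at $(3,7)$ by the wall identities of Proposition 4.1 and their duals. We do not know the first $(k,n)$, if any, at which these in turn fail to generate all relations.

## Appendix A: Proof of Lemma 5.2

We use lexicographic extensions [12, §7.2]. Call the new label $0$. For $\epsilon\in\{\pm1\}^k$, let $\chi^\epsilon$ be the chirotope obtained by adding $v_0=\sum_{s\le k}\epsilon_s\tau^sv_s$ with $\tau>0$ small. For a $(k-1)$-set $L$, write $\chi(L,a)=\operatorname{sgn}\det(v_L,v_a)$. Then
$$\chi^\epsilon(L,0)=\epsilon_s\,\chi(L,s),\qquad s=\min([n]\setminus L).\tag{A.1}$$
The pair $(\chi,\epsilon)$ can be recovered from $\chi^\epsilon$. Given a test function $\phi$, put
$$\phi'(\chi^\epsilon)=\epsilon_1\cdots\epsilon_k\;\chi(1\cdots k)\;\phi(\chi),$$
and set $\phi'=0$ on all other chirotopes.

**The sign rule.** The element $\rho_0$ reverses every $\epsilon_s$. For $1\le a\le k$, the element $\rho_a$ acts on $\chi$ and reverses $\epsilon_a$. The other generators act on $\chi$ alone. In each case $\phi'$ is multiplied by the value of $\theta$ for $(k,n+1)$.

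**Sums over $(i,j)$-classes.** There are three cases.

*Case 1: $i<j$ and $i<k$.* By (A.1), reversing $\epsilon_{\min(j,k)}$ changes only minors that contain $i$ and omit $j$. It reverses $\phi'$, so the sum vanishes.

*Case 2: $(i,j)=(1,0)$.* The set $L\cup s$ in (A.1) always contains 1. Hence $(\chi,\epsilon)\mapsto(\rho_1\chi,-\epsilon)$ changes only minors that contain 1 and omit 0. This involution also reverses $\phi'$.

*Case 3: all other pairs.* Put $j'=\max(j,1)$. Fix $\epsilon_1,\dots,\epsilon_{k-1}$ and the product $\epsilon_k\chi(1\cdots k)$, and let $\chi$ run over an $(i,j')$-class. These families partition the set of all $\chi^\epsilon$, and $\phi'$ sums to zero on each. It remains to show that each family lies in one $(i,j)$-class.

The condition is clear for minors that omit 0. The minor (A.1) can vary only if $s<k$ and $L\cup s$ contains $i$ and omits $j'$. Then $j'>s$, so $j=j'>s$. We cannot have $i=s$, because that is Case 1. Thus $L\cup0$ contains $i$ and omits $j$, as required.

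**Lifting relations.** Let $S(\chi)$ be the set of extensions of $\chi$ with $v_0=\sum_{s\le k}c_sv_s$ and all $c_s>0$. Their chambers fill $\widehat C_\chi\times\mathbb R_{>0}^k$ up to a hypersurface. By (2.2), their orientation is $\pm\chi(1\cdots k)$ times the product orientation, with a sign independent of $\chi$. By Lemma 3.1(a), a relation $\sum c_\chi\mathcal I_\chi=0$ therefore lifts to
$$\sum_\chi c_\chi\,\chi(1\cdots k)\sum_{\chi'\in S(\chi)}\mathcal I_{\chi'}=0 .$$
The extension $\chi^\epsilon$ lies in $S(\chi)$ exactly when $\epsilon=(+,\dots,+)$. The lifted relation thus pairs with $\phi'$ to give $\sum c_\chi\phi(\chi)$. ∎

## Appendix B: Proof of Proposition 6.2

Replacing a constructed point by four nearby points is a device from proofs of Mnëv's universality theorem; see [13] and [12, §8.6]. For approximate rigidity forced by chirotope extensions, see [14]. We need the added points to form a monotone chain as well, since this keeps their connecting lines away from the movable points.

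Put $\mathrm{NW}=\{x<0,\ y>1\}$ and $\mathrm{NE}=\{x>1,\ y>1\}$. A *chain* is a subset of $(0,1)^2$ in which every two points span a line of finite positive slope. A *copy* of a configuration is a real vector configuration that reproduces the signs of all its nonzero minors. We identify copies that differ by $GL^+(3)$ and positive rescalings.

### B.1 A Chain That Fixes Distant Points

**Lemma B.1.** *There is an open disk $Z\subset\mathrm{NE}$ with the following property. For each finite $R\subset Z$ and each $\delta>0$, there is a finite chain $W$ such that every copy of $R\cup W$ has a representative in which the points of $R$ have moved by less than $\delta$.*

*Proof.* Let $\Lambda$ consist of the points $(x,y)$ with $x\in\{0,1,2\}$ and $y\in[0,1]$ dyadic, together with the horizontal and vertical points at infinity.

Every point of $\Lambda$ can be constructed from the four corners by intersecting connecting lines, without leaving $\Lambda$. First construct the two points at infinity and $(1,\frac12)$, which gives the line $x=1$. Joining $(0,\alpha)$ to $(2,\beta)$ then gives $(1,\frac{\alpha+\beta}2)$. A horizontal line transfers this height to $x=0$ and $x=2$.

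No line joining two points of $\bar\Lambda$ meets the strip $\{0<x<1,\ y>2\}$. The line $y=x+2$ meets this strip and misses $\bar\Lambda$. Send that line to infinity so that a closed segment of it inside the strip becomes the set of slopes in $[-\infty,0]$. After scaling and translating, $\bar\Lambda$ is a chain. We use these coordinates from now on.

The lines joining interior points of the first and third segments of $\bar\Lambda$ form an open family. Lines spanned by $\Lambda$ are dense in it. Since the slopes are positive, the family covers a disk $Z\subset\mathrm{NE}$. Each $r\in R$ therefore lies inside a triangle of diameter less than $\delta$ whose sides are spanned by $\Lambda$.

Let $x_1,\dots,x_m$ be a construction sequence of distinct points that starts with the four corners and contains the points spanning these sides. Put $E_t=\{x_t\}$ initially. For $t=m,m-1,\dots,5$, replace $E_t$ by four points near $x_t$, one in each open sector cut out by the two lines defining $x_t$.

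Both lines have positive slope, so each sector contains a ray of positive slope. Place the four points on such rays at rapidly decreasing distances. They then form a chain. At each step, take them so close to $x_t$ that $W=\bigcup E_t$ remains a chain and
$$\operatorname{sgn}[e\,e'z]=\operatorname{sgn}[x_\alpha x_\beta z]\qquad(e\in E_\alpha,\ e'\in E_\beta).\tag{B.1}$$
We require (B.1) when $z\in R$ and $x_\alpha x_\beta$ is a side of its triangle. We also require it when $z$ belongs to a set $E_\gamma$ already replaced and $x_\alpha x_\beta$ is a defining line of $x_\gamma$. These are finitely many open conditions. The new ones at each step involve only unreplaced $E_\alpha,E_\beta$, so they hold automatically.

We further require that $E_t$ and $x_t$ lie strictly on the same side of some line spanned by two of $x_1,\dots,x_4$.

Normalize a copy so that $x_1,\dots,x_4$ are in their original positions. We claim that the original vector $x_t$ lies in the positive span of the copy of $E_t$. Suppose this holds for smaller indices. By (B.1) and bilinearity, the four copied vectors project into the four open quadrants of $\mathbb R^3/\mathbb Rx_t$. Some positive combination of them is therefore a multiple of $x_t$. The last requirement makes that multiple positive, which proves the claim.

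By (B.1) again, the copy of each $r\in R$ lies in the cone over its triangle. ∎

### B.2 The Configuration

**Step 1: position.** Surround each $p_s$ by a triangle of three generic points. Make the triangles so small that $(a^0,p)\in\mathcal N$ whenever each $p_s$ lies in its closed triangle. Let $A$ consist of the anchors and these twelve points, and let $P=\{p_1,\dots,p_4\}$.

By genericity, no line from a point of $P$ to another point of $P\cup A$ is horizontal or vertical. Translate $P\cup A$ far into $\mathrm{NW}$ in a generic direction, so that all these lines miss the square $[0,1]^2$. Add the standard frame
$$F=\{g_1,g_2,g_3,g_4\}=\{(1,0,0),\ (0,1,0),\ (0,0,1),\ (1,1,1)\}.$$

**Step 2: auxiliary points.** For each $q\in A\cup F$, choose three generic lines through $q$ that meet $Z$, and two generic points of $Z$ on each. Let $R$ be the set of all these points, and put $K=A\cup F\cup R$.

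The three pairs give linear forms $\ell_1,\ell_2,\ell_3$ that vanish at $q$. Order each pair so that the forms have a positive linear dependence. Two points on different lines give a form $\ell_0$ with $\ell_0(q)>0$. Then
$$\{\ell_0,\ell_1,\ell_2,\ell_3\ge0\}=\mathbb R_{\ge0}\,q .\tag{B.2}$$

A line from $\mathrm{NW}$ to $\mathrm{NE}$ passes above the square. The configuration $P\cup K$ therefore has the following properties.

- (i) Every minor involving $P$, other than $f_1,\dots,f_7$, is nonzero.
- (ii) Every line from a point of $P$ to another point of $(P\cup K)\setminus\{g_3,g_4\}$ misses $[0,1]^2$.
- (iii) $P\subset\mathrm{NW}$.
- (iv) Any $p$ with each $p_s$ in its triangle has $(a,p)\in\mathcal N$.

**Step 3: constants.** Choose $\delta_0$ so that (i)–(iv), including the signs in (i), persist when the points outside $F$ move by at most $\delta_0$. We also require the closed $\delta_0$-neighborhood of $(a^0,p^0)$ to lie in $\mathcal N$.

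By (6.3), there is a $\delta_1\le\delta_0$ with the following property. If a real $(a,p)\in\mathcal N$ has all $f_r>0$ and $a$ within $\delta_1$ of $a^0$, then $p$ is within $\delta_0$ of $p^0$.

Suppose that $R$ moves by less than $2\delta_2$, and that each $q\in A\cup F$ is replaced by a nonzero vector satisfying the moved inequalities (B.2). By compactness of the unit sphere, its direction tends to that of $q$ as $\delta_2\to0$. Choose $\delta_2$ so small that, once $F$ is restored to standard position, every point of $K$ is within $\delta_1$ of its original position.

**Step 4: the GCO.** Move $R$ within $Z$ by less than $\delta_2$, so that all $\ell_s(q)>0$. Apply Lemma B.1 to the moved set, with $\delta=\delta_2$. Enlarge the chain $W$ to reach any desired large $n$.

Finally, perturb the points outside $F$ into general position, keeping all nonzero signs and making all $f_r>0$. Let $\Sigma$ be the resulting GCO, and let $C_0$ be the chamber of $K\cup W$.

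**Step 5: its chamber.** Let $b\in C_0$. By Lemma B.1 and Step 3, its points $K$ are within $\delta_1$ of their original positions. The signs of the minors involving $g_1$ or $g_2$ force its points $W$ to form a chain in the same order as before.

Let $p$ be within $\delta_0$ of $p^0$. Apart from the $f_r$, the minors involving $P$ are of three kinds.

- A minor within $P\cup K$ has a fixed sign, by (i).
- A minor $[p_s\,q\,w]$, with $w\in W$ and $q\in(P\cup K)\setminus\{g_3,g_4\}$, has a fixed sign, by (ii).
- For $w<w'$ in $W\cup\{g_3,g_4\}$, property (iii) gives
$$[w\,w'p_s]=(w'_x-w_x)(p_{s,y}-w_y)+(w'_y-w_y)(w_x-p_{s,x})>0 .$$

All these signs are those of $\Sigma$. By the choice of $\delta_1$, the right side of (6.4) is therefore contained in $C_\Sigma$.

Conversely, a point of $C_\Sigma$ has $b\in C_0$, all $f_r>0$, and each $p_s$ inside its triangle. By (iv), it has $(a,p)\in\mathcal N$. This proves (6.4). On $C_\Sigma$, the pair $(a,p)$ stays within $\delta_0$ of $(a^0,p^0)$, which proves the compactness statement. ∎
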